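\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}

\title{The Jones polynomials of knots modulo an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Jones asked which Laurent polynomials are Jones polynomials of knots,
cf. \cite[Problem 2]{Jo2} and \cite[Problem 1.2]{Oh}. We answer this question
modulo every prime, and modulo every integer not divisible by $3$: the
classical restrictions at the roots of unity of orders $1$, $3$, $4$ and $6$
are the only ones. For knots of unknotting number one we answer it modulo
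every integer $m\ge2$. The question over $\Z$ remains open. Our knots are built
with Temperley-Lieb skein theory, as used in \cite{Li,CP}, and an argument from
additive combinatorics shows that they realize all the required polynomials.

\section{Jones polynomials modulo $m$}

Let $\zeta=e^{\pi i/3}$. We call $P\in\Z[t^{\pm1}]$ {\em admissible} if
$$
P(1)=1,\quad P'(1)=0,\quad P(\zeta^2)=1,\quad P(i)=\pm1,\quad
P(\zeta)=\pm(\sqrt{-3})^k
$$
for some integer $k\ge0$, called the {\em exponent} of $P$. The Jones
polynomial $V_K$ of a knot $K$ is admissible, and its exponent is
$\dim H_1(\Sigma_K;\F_3)$, where $\Sigma_K$ is the double branched cover; see
\cite{Jo1,LM}. Put
$$
h=(t-1)(t^3-1)(t^2+1)(t^2-t+1).
$$
Adding a multiple of $h$ preserves admissibility, and two admissible
polynomials with the same values at $i$ and at $\zeta$ are congruent modulo $h$.

The realization problem for the Alexander polynomial is solved, and knots of
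unknotting number one suffice there \cite{Ko,Sa}. For the Jones polynomial,
Eliahou and Fromentin \cite{EF} constructed non-trivial knots with
$V_K\equiv1$ modulo $2^r$, and Pagel \cite{Pa} did so modulo $3^r$. Aiello,
Baader and Ferretti \cite{ABF} deduced from admissibility that Jones
polynomials modulo a prime $p$ have density at most $4/p^7$, and they listed
those of span at most eight modulo $2$. Among their questions are whether
$t^{12p}$ is a Jones polynomial modulo an odd prime $p$, and whether every
admissible polynomial is a Jones polynomial. We prove the following.

\begin{thm}\label{main}
Let $m\ge2$ be an integer and let $P$ be an admissible polynomial.
\begin{enumerate}
\item[(a)] If the exponent of $P$ is $0$ or $1$, then there are infinitely many
knots $K$ of unknotting number one with $V_K\equiv P \pmod m$.
\item[(b)] If $m$ is a prime, or if $m$ is not divisible by $3$, then there is
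a knot $K$ with $V_K\equiv P\pmod m$, whatever the exponent of $P$.
\end{enumerate}
\end{thm}

A knot of unknotting number one is prime \cite{Sch}, and its Jones polynomial
has exponent at most $1$ \cite{We}. So both parts are exact characterizations.

Some condition on $m$ is needed in (b). The polynomial $P=V_{3_1}^2+h$ is
admissible of exponent $2$, and $P(-1)=33$. If $V_K\equiv P\pmod 9$, then $V_K$
has exponent at least $2$, so $9$ divides $|H_1(\Sigma_K;\Z)|=|V_K(-1)|$, a
contradiction. In particular the second of the two questions above has a
negative answer. When $m>3$ is a multiple of $3$, we do not decide which
polynomials of exponent at least $2$ occur. The first question, and the exact
density, are settled by the next statement.

\begin{cor}\label{cor}
For every $m\ge2$ there is a knot $K$ with $V_K\equiv t^{12m}\pmod m$. If $p$
is an odd prime and $n\ge8$, then among the polynomials in $\F_p[t^{\pm1}]$
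supported on $n$ given consecutive powers of $t$, exactly $c_p\,p^{n-8}$ are
reductions of Jones polynomials of knots. Here $c_3=10$, and for $p\ge5$ the
number $c_p$ is four times the order of the subgroup of $\F_p^*$ generated by
$-1$ and $3$.
\end{cor}

We use the Kauffman bracket of blackboard framed tangles, cf. \cite{Li}. A
trivial circle has the value $\delta=-A^2-A^{-2}$, the positive braid generator
is $\sigma=A\cdot 1+A^{-1}e$ with $e=\cup\circ\cap$, and $t=A^{-4}$. From now on
polynomials are written in the variable
$$
s=-A^4=-t^{-1}.
$$
The points $t=1,i,\zeta$ become $s=-1,i,\omega$, where $\omega=\zeta^2$ and
$\sqrt{-3}=1+2\omega$. Put
$$
\Phi=1+s+s^2,\qquad d=1+s+s^2+s^3,\qquad g=(s^4-1)\Phi=(s-1)d\,\Phi .
$$
Then $(s^3+1)g/(s-1)=t^{-8}h$. Let $R=(\Z/m)[s^{\pm1}]$. Two elements of $R$
are {\em coprime} if they generate the unit ideal.

Let $T$ be a tangle with two lower and two upper endpoints. We say that $T$ is
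{\em normalized} if $\hat T=\cap\circ T\circ\cup$ is a knot diagram of writhe
zero. If the bracket of $T$ is $a\cdot1+b\,e$, then $v=a+b\delta$ is the Jones
polynomial of $\hat T$. We call $(v,a)$ the {\em pair} of $T$; it is the
bracket pair of \cite{EKT,EF} in another basis. Both entries lie in
$\Z[s^{\pm1}]$.\footnote{In the state sum for $v$ all powers of $A$ are
congruent modulo $4$, and $a$ is a part of this sum.}

Let $\cT\subset R^2$ be the set of reductions of pairs of normalized tangles.
Let $\cZ\subset R$ be the set of reductions of $a$ for those normalized $T$ for
which $\hat T$ is the unknot. Stacking two normalized tangles multiplies their
pairs entry by entry, and the new $\hat T$ is a connected sum of the old ones.
So $\cT$ and $\cZ$ are closed under multiplication. The tangle $\sigma^{\pm1}$,
normalized by a curl, shows that $s^{\pm1}\in\cZ$.

Theorem \ref{main} rests on two lemmas. The proof of the first one occupies
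Sections \ref{sec3} and \ref{sec4}.

\begin{lemma}\label{key}
\begin{enumerate}
\item[(a)] $1+gR\subset\cZ$.
\item[(b)] Let $\lambda,v,a\in R$. Suppose that $(\lambda v,\lambda a)\in\cT$
and that $v$ is coprime to $ga$. Then $(\lambda v,\lambda b)\in\cT$ for every
$b\in v+gR$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{clasp}
Let $T$ be a normalized tangle with pair $(v,a)$. Then $a=\pm1$ at $s=-1$. If
the sign is $+$, then there is a knot $K$, differing from $\hat T$ by one
crossing change, such that
$$
V_K=v-(s^3+1)\,\frac{a-v}{s-1}.
$$
\end{lemma}

\begin{proof}
Since $\hat T$ is a knot, $T$ consists of two arcs running from bottom to top.
At $A=-1$ the bracket is not affected by crossing changes or curls. So at
$s=-1$ we have $a=1$ if the arcs join the endpoints as in the identity tangle,
and $a=-1$ if they join them as in $\sigma$.

Assume the former. Let $S$ be $\sigma^2$ rotated by a quarter turn. Its bracket
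is $A^2e+(1-A^{-4})\cdot1$. Let $K$ be the closure of $TS$, formed as for a
braid. One crossing change turns $S$ into $e$ and $K$ into $\hat T$. The two
strands run through the twist $S$ in opposite directions, so the diagram has
writhe $-2$. Hence
$$
V_K=A^6\big(A^2v+(1-A^{-4})(a\delta+b)\big).
$$
Now substitute $a\delta+b=\delta v+(a-v)(\delta^2-1)/\delta$, and use
$\delta=A^{-2}(s-1)$ and $\delta^2-1=-s^{-1}(s^2-s+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $m=2$ by $m=4$, we may assume $m\ge3$. For even $n$ put
$$
Q_n=1-(s^3+1)\frac{s^n-1}{s-1}.
$$
By Lemma \ref{clasp} this is the Jones polynomial of a knot. At $s=i$ it equals
$1,-1$ for $n\equiv0,2\pmod4$. At $s=\omega$ it equals $1,-1,-\sqrt{-3}$ for
$n\equiv0,1,2\pmod3$.

Suppose that $(\lambda v,\lambda b)\in\cT$ for all $b\in v+gR$. Multiplying $b$
by $s^n$, we get for each $f\in R$ a normalized tangle $T$ whose pair reduces to
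$(\lambda v,\lambda(s^nv+gf))$. At $s=-1$ both entries are $1$ modulo $m$, so the
sign in Lemma \ref{clasp} is $+$. As $s-1$ is not a zero divisor in $R$, that
lemma shows that every element of
\begin{equation}\label{coset}
\lambda v\,Q_n+\lambda hR
\end{equation}
is the reduction of the Jones polynomial of a knot which differs from some such
$\hat T$ by one crossing change.

(a) Passing to mirror images if necessary, we may assume that the value of $P$
at $s=\omega$ is $1$, $-1$ or $-\sqrt{-3}$. Then $P\equiv Q_n\pmod h$ for some
even $n$. By Lemma \ref{key}(a) we can use \eqref{coset} with $\lambda=v=1$ and
with $\hat T$ the unknot. This gives a knot of unknotting number at most one
with $V_K\equiv P\pmod m$. For any $r\ge1$, apply this to the modulus $rm$ and
the polynomials $P+jmh$, $0\le j<r$. We get $r$ knots with distinct Jones
polynomials, all congruent to $P$ modulo $m$. Part (a) follows.

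(b) By (a) we may assume that the exponent of $P$ is at least $2$. If
$3\nmid m$, let $k$ be this exponent and let $\lambda=1$. If $m=3$, let $k$ be
the multiplicity of the root $s=1$ of $P$ modulo $3$, and let
$\lambda=(s-1)^{k-1}$. Here too $k\ge2$, since $\Phi\equiv(s-1)^2\pmod3$.

The tangles $\sigma^{-3}$ and $\sigma^3$, rotated by a quarter turn and
normalized by curls, have the pairs $(v_+,-s^2\Phi)$ and $(v_-,-s^{-4}\Phi)$,
where
$$
v_\pm=-(s^{\pm1}+s^{\pm3}+s^{\pm4}).
$$
The values of $v_\pm$ at $s=1,-1,i,\omega$ are $-3,1,-1,\mp\sqrt{-3}$. So a
maximal ideal of $R$ containing $g$ and $v_\pm$ contains $3$ and $s-1$.
Moreover
\begin{equation}\label{mod3}
v_+\equiv -v_-\equiv Q_2\equiv Q_8\equiv s-1 \pmod{3,\ (s-1)^2}.
\end{equation}
Stacking $k-1$ of these tangles we obtain $(\lambda v,\lambda a)\in\cT$, where
$\lambda v=v_+^{k-2}v_\pm$ and $\lambda a$ is a unit times $\Phi^{k-1}$. By what
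was just said, $v$ is coprime to $g$, and hence to $ga$. By Lemma \ref{key}(b)
and \eqref{coset}, it remains to choose the sign $\pm$ and $n\in\{2,8\}$ so that
$$
P\equiv v_+^{k-2}v_\pm Q_n \pmod{\lambda hR}.
$$
Both sides are admissible. Choose $n$ so that they agree at $s=i$; this does not
depend on the sign. If $3\nmid m$, choose the sign so that they agree at
$s=\omega$. Then they are congruent modulo $h$. If $m=3$, then $\lambda h$ is a
unit times $(s+1)^4(s^2+1)(s-1)^{k+1}$. The two sides agree modulo $(s+1)^4$ by
admissibility, and modulo $s^2+1$ by the choice of $n$. By \eqref{mod3} the
right side is $\pm(s-1)^k$ modulo $(s-1)^{k+1}$, so one of the two signs works.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The polynomial $t^{12m}-m(t^{12}-1)$ is congruent to $1$ modulo $(t^{12}-1)^2$,
hence modulo $h$. This gives the first claim. By Theorem \ref{main}(b), the
Jones polynomials modulo $p$ form a union of classes modulo $h$, and each class
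has $p^{n-8}$ members with the given support. For odd $p$ the factors
$(t-1)(t^3-1)$, $t^2+1$ and $t^2-t+1$ of $h$ are pairwise coprime modulo $p$. The
proof above exhibits knots with every exponent and every choice of the two
signs. So the number of classes is twice the number of elements
$\pm(\sqrt{-3})^k$ in $\Z[\zeta]/p$, which is $c_p$.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec3}

We first find some operations on $\cT$ and $\cZ$. This is the only topology in
the rest of the paper. Put $\cX=\{z-1: z\in\cZ\}$ and
$$
\ep=s^{-4}(1+2s+2s^2+s^3+s^4)\,d,\qquad \eta=-s^{-3}(1+s)\,\Phi\, d .
$$

\begin{lemma}\label{ops}
Let $x,x'\in\cX$ and $(v,a)\in\cT$. Then
\begin{enumerate}
\item[(a)] $d(1+s^{-2}\Phi x')\,x\in\cX$;
\item[(b)] $(v,\ v-g(a-v))\in\cT$;
\item[(c)] $(v,\ a+x(\ep a+\eta v))\in\cT$.
\end{enumerate}
If $v=1$ and $a\in\cZ$, then the second entries in {\rm(b)} and {\rm(c)} lie in
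$\cZ$.
\end{lemma}

\begin{proof}
We choose tangles representing the given elements, compute over
$\mathbb{Q}(A)$, and reduce the final formulas modulo $m$.

Let $W$ be the skein space of tangles with two lower and four upper endpoints,
modulo crossingless diagrams without through strands. It has the basis
$w_1,w_2,w_3$, where $w_j$ has two through strands and a cup at the upper points
$j,j+1$. For a tangle $Y$ let $\cap_jY$ be the result of capping these two
points, and let $\phi_j(Y)$ be the coefficient of the identity in its bracket.
This is a linear form on $W$, and $\phi_j(w_l)$ equals $\delta,1,0$ for
$|j-l|=0,1,2$. The Temperley-Lieb generators act by $e_jy=\phi_j(y)w_j$. We use
the coordinates
$$
(\chi,\phi,\psi)=(\phi_1/\delta,\ \phi_2,\ \phi_3/\delta)
$$
on $W$. Thus $w_1=(1,1,0)$ and $w_3=(0,1,1)$.

Let $T$ be a normalized tangle with pair $(v,a)$. Placing $T$ on the upper
points $1,2$ sends $y$ to $ay+(v-a)\chi(y)w_1$, so the new middle coordinate is
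\begin{equation}\label{left}
a(\phi-\chi)+v\chi .
\end{equation}
Placing $T$ on the points $3,4$ gives in the same way the map
\begin{equation}\label{right}
(\chi,\phi,\psi)\mapsto\big(a\chi,\ v\phi+(a-v)(\phi-\psi),\ v\psi\big).
\end{equation}
When $\hat T$ is the unknot and $a=1+x$, we denote the map \eqref{right} by
$T_x$.

Consider the braids $J=\sigma_2\sigma_1^2\sigma_2$ and
$J'=\sigma_2\sigma_3^2\sigma_2$. Expanding the crossings we find $Jw_1=w_1$ and
\begin{align*}
Jw_2&=(A^{-6}-A^{-2})w_1+A^{-8}w_2,\\
Jw_3&=(1-A^{-4})w_1+(A^2-A^{-6})w_2+A^4w_3 .
\end{align*}
In coordinates this reads\footnote{Up to a scalar, $W$ is the reduced Burau
representation. In $Jw_3$ the cup runs around the two through strands, as in
the lollipop construction of \cite{CP}. The values $\phi_3(w_3)=\delta$ and
$\phi_3(Jw_3)=-A^6-A^{-6}$ are the entries of the type $B$ Gram matrix
$G_1(\alpha,\delta)$ when the Jones-Wenzl idempotent $f_2$ passes through the
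annulus.}
\begin{equation}\label{J}
J^{\pm1}(\chi,\phi,\psi)=\big(\chi,\ \chi+s^{\mp2}(\phi-\chi),\
-s^{\pm1}\psi-(1+s^{\mp1})(\phi-\chi)\big).
\end{equation}
The formula for $J'$ is obtained by exchanging the roles of $\chi$ and $\psi$.

Call a tangle $Y$ {\em flat} if $Y\circ\cup$ is isotopic, with its framing, to
two cups side by side. The tangle $w_3$ is flat. The braids $J^{\pm1}$ and $J'$
preserve flatness, because a strand running around a cup slides off it; they
belong to Hilden's group \cite{Hi}. So does $T_x$, because the arc $T\circ\cup$
is unknotted and has writhe zero. Suppose that $Y$ is flat, that $Y'$ is
obtained by placing any normalized $T$ on the points $1,2$ or $3,4$ of $Y$, and
that $T'=\cap_2Y'$. Then $\hat T'$ and $\hat T$ are isotopic framed knots. So
$T'$ is normalized, and its pair is $(v,\phi(Y'))$.

By \eqref{J}, $Jw_3=(0,s^{-2},-s^{-1}\Phi)$, and here $\phi-\psi=s^{-2}d$. Hence
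the flat tangle $Y_x=J^{-1}T_xJw_3$ has the coordinates
$$
(0,1,1)+d\,x\,\big(0,\,1,\,-s^{-2}(1+s)\big),
$$
and for it $\phi-\psi=s^{-2}\Phi\,d\,x$. Therefore
$\phi(T_{x'}Y_x)=1+d(1+s^{-2}\Phi x')x$, which proves (a).

For the flat tangle $J^2w_3$ we have $\phi=s^{-4}$ and $\phi-\psi=-s^{-4}g$.
Applying \eqref{right} and multiplying by $s^4$ we get (b).

For the flat tangle $J'Y_x$ we have $\chi=\eta x$ and
$\phi=1+s^{-4}(1+s-s^3)d\,x$, so that $\phi-\chi=1+\ep x$. Now \eqref{left}
gives (c). None of these constructions changes the knot $\hat T$, and the last
claim follows.
\end{proof}

We call $D\in R$ a {\em multiplier} if $D\cX\subset\cX$. Products of multipliers
are multipliers. Lemma \ref{ops}(a), with $x'=0$ and $x'=s^{-1}-1$, and Lemma
\ref{ops}(b) show that
$$
d,\qquad s^{-3}d,\qquad -g
$$
are multipliers. A {\em chain} is a sequence $D_0,\ldots,D_n$ in which $D_0$ is
a multiplier and $D_{j+1}=d\rho_jD_j$ for some multipliers $\rho_j$. Put
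$\kappa=1-d=-s\Phi$. If $z\in\cZ$ and $N\in\Z$, then
\begin{equation}\label{slot}
d\,z+\kappa s^N=s^N\big(1+d(s^{-N}z-1)\big)\in\cZ .
\end{equation}

\begin{lemma}\label{chain}
\begin{enumerate}
\item[(a)] For every chain, all integers $N_j$ and all $x\in\cX$,
$$
D_nx+\kappa\sum_{j<n}(s^{N_j}-1)D_j\in\cX .
$$
\item[(b)] Let $\bar R$ be a finite quotient ring of $R$ in which $g$ is
invertible. There is a chain, each term of which is a unit of $R$ times a power
of $d$, such that every element of $\bar R$ is the image of $\sum_{j\in Y}D_j$
for some $Y\subset\{0,\ldots,n-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $x_n=x$ and $x_j=d\rho_jx_{j+1}+\kappa(s^{N_j}-1)$. By \eqref{slot} all
$x_j$ lie in $\cX$. The displayed element is $D_0x_0$.

(b) Let $\Gamma$ be the finite group of units of $\bar R$ generated by $d$ and
$s^{-3}d$. Its additive span is a subring, and since $\bar R$ is finite this
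subring contains the inverse of each unit of $\bar R$ lying in it. It contains
$s^3$, then $\Phi=d-s^3$, and then $s-1=(s^3-1)/\Phi$. So it is all of $\bar R$.
Taking for $\rho_j$ suitable products of $d$ and $s^{-3}d$, we can give
$D_{j+1}$ any prescribed image in $\Gamma$. Choose the chain so that each element
of $\Gamma$ occurs $m$ times among the images of $D_0,\ldots,D_{n-1}$.
\end{proof}

We call $f\in R$ {\em regular} if it is non-zero modulo every prime divisor of
$m$. Products and divisors of regular elements are regular. If $f$ is regular,
then $R/fR$ is finite, so $f$ divides $s^M-1$ for some $M>0$. The following
lemma is proven in Section \ref{sec4}.

\begin{lemma}\label{ideal}
There is a regular $f\in R$ such that $fR\subset\cX$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{key}]
Since $\ep f$ is regular, there are $M>0$ and $x_*\in fR$ with
$1+\ep x_*=s^M$. The element $\tau=\eta x_*$ is regular. For $x=x_*$, the
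operation of Lemma \ref{ops}(c) is $a\mapsto s^Ma+\tau v$. Multiplying by powers
of $s$ before and after it, we obtain $a\mapsto a+s^j\tau v$ for every $j\in\Z$.
Every element of $R$ is a sum of powers of $s$. Hence
\begin{equation}\label{transl}
\cZ+\tau R=\cZ,\qquad\text{and}\qquad
(v,a)\in\cT\ \Rightarrow\ \{v\}\times(a+\tau vR)\subset\cT .
\end{equation}

(a) By \eqref{transl} we may work with the images $\bar\cZ$ and $\bar\cX$ in the
finite ring $R/\tau R$. Write this ring as $R_1\times R_2$, where $g$ is
nilpotent in $R_1$ and invertible in $R_2$. We must show that
$(1+gR_1)\times R_2\subset\bar\cZ$.

The element $\kappa(s-1)$ is invertible in $R_2$. So Lemma \ref{chain}, with
$x=0$ and $N_j\in\{0,1\}$, shows that $\cX$ maps onto $R_2$. Multiplying by a
high power of $-g$ we get $0\times R_2\subset\bar\cX$. Now let $l\ge1$, and apply
Lemma \ref{chain}(a) to the chain $D_0=(-g)^{l-1}d$, $D_1=dD_0$ and to all
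$x\in\cX$ with image in $0\times R_2$. We find that $\{z\}\times R_2\subset\bar\cZ$
for
$$
z=1+(-g)^l\,s\,\frac{s^N-1}{s-1},\qquad l\ge1,\ N\in\Z,
$$
and hence for all products of such $z$. The elements $s(s^N-1)/(s-1)$ span $R$
additively. So for each $l$ these $z$ generate
$(1+g^lR_1)/(1+g^{l+1}R_1)$, and their products fill the finite group $1+gR_1$.

(b) Let $B$ be the set of all $b\in R$ with $(\lambda v,\lambda b)\in\cT$. By
Lemma \ref{ops}(b) it contains $a_1=v-g(a-v)$. As $a_1\equiv v\pmod g$ and
$a_1\equiv-ga\pmod v$, the element $a_1$ is coprime to $gv$. Being coprime to
$g$, the element $v$ is regular, so only finitely many maximal ideals
$\mathfrak m$ contain $\tau v$. If $a_1\in\mathfrak m$, then none of $g$, $v$,
$\eta$ lies in $\mathfrak m$, because $\eta$ divides $g^2$. By the Chinese
remainder theorem there is $x\in gR$ which, for each such $\mathfrak m$, is $1$
modulo $\mathfrak m$ if $a_1\in\mathfrak m$, and is $0$ modulo $\mathfrak m$
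otherwise. By (a) and Lemma \ref{ops}(c),
$$
a_2=a_1+x(\ep a_1+\eta v)\in B .
$$
This element is invertible modulo $\tau v$, and $a_2\equiv v\pmod g$. By (a) and
\eqref{transl}, $B$ contains $a_2(1+gR)+\tau vR=v+gR+\tau vR$.
\end{proof}

\section{Proof of Lemma \ref{ideal}}\label{sec4}

Let $R^+=(\Z/m)[s]$. It is enough to find in $\cX$ a coset of an ideal, in the
following form.

\begin{lemma}\label{onecoset}
There are $x_0\in R$ and a multiplier $D\in R^+$, divisible by $g$ and with
constant term $1$, such that $x_0+DR\subset\cX$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ideal}]
Multiplying by $D$ we get $1+Dx_0+D^2R\subset\cZ$. The elements of this coset are
congruent to $1$ modulo $D$. Choose $M_0>0$ with $D\mid s^{M_0}-1$. Since $m=0$
in $R$,
\begin{equation}\label{power}
y\equiv1\pmod{D^j}\quad\text{implies}\quad y^m\equiv1\pmod{D^{2j}}.
\end{equation}
So any given power of $D$ divides $s^{M_0m^j}-1$ when $j$ is large.

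We use Dirichlet's theorem for $\F_p[s]$: each invertible residue class modulo a
non-constant polynomial contains monic irreducible polynomials of every
sufficiently large degree \cite[Theorem 4.8]{Ro}. Together with the Chinese
remainder theorem, it gives a prime number $q>M_0m$ and an element
$c\in1+Dx_0+D^2R$ which reduces, modulo each prime $p\mid m$, to an irreducible
polynomial of degree $q$.

In the field $R/(p,c)$ the order of $s$ divides $p^q-1$ but not $p-1$. So it has
a prime factor dividing $(p^q-1)/(p-1)$, and every such prime is at least $q$.
Hence $s^{M_0m^j}-1$ is coprime to $c$ for all $j$.

Put $F=c^{m-1}\in\cZ$ and $x_1=c^m-1$. Then $F$ is regular and coprime to $D$, and
$x_1\in D^2R$ by \eqref{power}. From $F(c+D^2R)\subset\cZ$ we obtain
$$
x_1+FD^2R\subset\cX .
$$
Take the chain $D_0,\ldots,D_n$ given by Lemma \ref{chain}(b) for $\bar R=R/FR$.
As $D_n$ divides a power of $D$, we can then choose $M=M_0m^j$ so that $D_nD^2$
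divides $s^M-1$. The element $\kappa(s^M-1)$ is invertible in $\bar R$. So for a
suitable set $Y$ the element
$$
x_2=D_nx_1+\kappa(s^M-1)\sum_{j\in Y}D_j
$$
is divisible by $F$. It is also divisible by $D_nD^2$, which is coprime to $F$.
Thus $x_2\in fR$ for the regular element $f=D_nD^2F$. By Lemma \ref{chain}(a),
$\cX$ contains $x_2+D_nFD^2R=fR$.
\end{proof}

Lemma \ref{onecoset} is proven by counting. There are $m^\ell$ polynomials of
degree less than $\ell$. A sum of that degree as in Lemma \ref{chain}(a) can have
a number of terms proportional to $\ell$, and the number of choices for each
$N_j$ is also proportional to $\ell$. So there are far more sums than
polynomials, a fact which has no counterpart over $\Z$. The next two lemmas turn
this into a proof.

Let $G_\ell\subset R^+$ be the additive group of polynomials of degree less than
$\ell$. We call an element of $R^+$ {\em good} if it is monic and has constant
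term $1$.

\begin{lemma}\label{dense}
There are an integer $C$ and polynomials $E_0=1,E_1,E_2,\ldots$ with the
following properties. Each $E_{j+1}$ is the product of $d^4E_j$ and a good
multiplier. If $\cA$ is the set of all finite sums $\sum_j(s^{N_j}-1)E_j$ with
$N_j\ge0$, in which each index $j$ occurs at most once, then $R^+=\cA+G_C$.
\end{lemma}

\begin{lemma}\label{bog}
Let $G$ be a finite abelian group with $mG=0$, and let $\alpha>0$. If
$A_0,A_1,A_2\subset G$ have at least $\alpha|G|$ elements each, then
$A_0+A_1+A_2$ contains a coset of a subgroup of index at most $m^{16/\alpha^6}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{onecoset}]
Put $\Sigma=\cA+d\cA+d^2\cA+d^3\cA$. The initial segments of
$$
E_0,\ dE_0,\ d^2E_0,\ d^3E_0,\ E_1,\ dE_1,\ \ldots
$$
are chains, so $\kappa\Sigma\subset\cX$ by Lemma \ref{chain}(a).

Let $\ell\ge C+6$. By Lemma \ref{dense}, the three subsets
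$d^j(\cA\cap G_{\ell-6})$, $j=0,1,2$, of $G_\ell$ have at least
$m^{-C-6}|G_\ell|$ elements each. By Lemma \ref{bog}, $\cA+d\cA+d^2\cA$ contains a
coset $c_\ell+G'_\ell\subset G_\ell$, where the index of $G'_\ell$ is at most an
integer $I$ independent of $\ell$.

We use the fourth summand to replace $G'_\ell$ by a known subgroup. The set
$$
S_j=\{(s^N-1)d^3E_j: N\ge0\}\cap G_\ell
$$
contains $0$ and generates the group $(s-1)d^3E_jR^+\cap G_\ell$. Let $H_j$ be the
image of this group in $G_\ell/G'_\ell$. The sequence $H_0\supset H_1\supset\cdots$
has fewer than $I$ strict inclusions. So there are $I$ consecutive indices
$j<I^2$ for which $H_j$ is the same group $H$. Add the images of the
corresponding sets $S_j$ one at a time. If a partial sum does not grow at some
step, then it is invariant under a generating set of $H$, and so it equals $H$.
Since $|H|\le I$, the total sum is $H$, which contains $H_{I^2}$. Therefore
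$$
c_\ell+(f_0R^+\cap G_\ell)\subset\Sigma,\qquad\text{where } f_0=(s-1)d^3E_{I^2}.
$$
The polynomial $f_0$ does not depend on $\ell$, and $R^+/f_0R^+$ is finite. So one
class $c_0+f_0R^+$ contains $c_\ell$ for infinitely many $\ell$, and this whole
class lies in $\Sigma$.

Put $z_0=1+\kappa c_0$ and $D'=-\Phi f_0=-g\,d^2E_{I^2}$. Both have constant term
$1$, and $D'$ is a multiplier. We have shown that $z_0+sD'R^+\subset\cZ$. In other
words, $\cZ$ contains each element of $z_0+D'R$ which lies in $R^+$ and has
constant term $1$.

Finally let $z\in z_0+D'R$ be arbitrary. Take a large $N$ with $dD'\mid s^N-1$,
and put
$$
z'=z+\Phi\,(s^{-N}-1)/d .
$$
Then $s^Nz'$ lies in $z_0+D'R$ and in $R^+$, and has constant term $1$. So
$z'\in\cZ$. By \eqref{slot},
$$
d\,z-\Phi=d\,z'+\kappa s^{-N-1}\in\cZ .
$$
The lemma follows with $D=dD'$ and $x_0=d\,z_0-\Phi-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dense}]
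Put
$$
\nu=2m^3,\qquad \gamma=3\nu+1,\qquad r=16\gamma m+4 .
$$
The {\em head} of a monic polynomial $y\in R^+$ is the class $y^\circ$ of
$u^{\deg y}y(u^{-1})$ in $(\Z/m)[u]/(u^r)$. It records the $r$ highest
coefficients of $y$, and it is multiplicative. Let $U$ be the group of classes
congruent to $1$ modulo $u^4$, and let $n=|U|$. The truncated polynomials with
constant term $1$ modulo $u^4$ form a group of order $m^3$, so
$(d^\nu)^\circ\in U$.

(i) We show that every element of $U$ is the head of a good multiplier. The
heads of good multipliers form a submonoid of a finite group, hence a group. For
$4\le l\le r$ put
$$
y_l=s^{-1}\big(1+d(s^l-1)\big)=s^{l-1}d-\Phi\in\cZ .
$$
This is a monic polynomial with head $d(u)-u^l\Phi(u)$, and
$y_l\equiv-\Phi\pmod{s^3}$ in $R^+$. So $z_l=y_ly_r^{\nu-1}\in\cZ$ is congruent to
$\Phi^\nu\equiv1$ modulo $s^3$. By Lemma \ref{ops}(a),
$$
\mu_l=d\big(1+s^{-2}\Phi\,(z_l-1)\big)
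$$
is a good multiplier. Since $\deg z_l\ge r$, its head is that of $d\,\Phi z_l$.
Hence
$$
\mu_l^\circ/\mu_r^\circ=1-u^l\,\Phi(u)/d(u)\equiv1-u^l\pmod{u^{l+1}}.
$$
For $4\le l<r$ these classes generate $U$.

(ii) We define the $E_j$. List the elements of $U$ as
$\pi_0=1,\pi_1,\ldots,\pi_{n-1}$, and choose good multipliers $\rho_l$ with heads
$\pi_{l+1}/\pi_l$. All these indices are read modulo $n$. Let $B$ be a positive
multiple of $n$ which is at least the degree of every $\rho_l$. For $j=lB+j'$
with $0\le j'<B$, put
$$
E_j=d^{\,\nu j}\rho_0\rho_1\cdots\rho_{l-1}.
$$
The first property in the lemma holds, as $\nu\ge4$. We have
$\deg E_j\le3\nu j+lB\le\gamma j$, and the head of $E_j$ is
$\pi_l\,(d^{\nu j'})^\circ$. So if $L$ is a multiple of $nB$, then each element of
$U$ is the head of exactly $L/n$ of the polynomials $E_j$ with $L\le j<2L$.

(iii) Let $L$ be a positive multiple of $L_0=8mnB$, and let $y\in G_{4\gamma L}$.
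We claim that $y$ can be moved into $G_{2\gamma L}$ by subtracting terms
$(s^{N_j}-1)E_j$ with $N_j\ge0$ and with distinct indices $j\in[L,2L)$. We shall
make at most $L/8m$ steps, each using $m$ indices, so at most $L/8$ indices are
ever used.

At a given moment, call $\pi\in U$ {\em available} if it is the head of $E_j$ for
at least $m$ unused indices $j\in[L,2L)$. If $\pi$ is not available, then more
than $L/n-m\ge L/2n$ of its indices have been used. So at least three quarters
of the elements of $U$ are available.

Suppose the current polynomial $y$ has degree $\ell\ge2\gamma L$. Let $\theta$ be
the class of $u^{\ell+4}y(u^{-1})$ modulo $u^r$; it is divisible by $u^4$. Choose
any available $\theta_3,\ldots,\theta_m$. Since $1-m=1$ in $\Z/m$, the map
$$
\pi\mapsto\theta-\theta_3-\cdots-\theta_m-\pi
$$
is a bijection of $U$. It therefore sends some available $\theta_1$ to an
available $\theta_2$, and then $\theta=\theta_1+\cdots+\theta_m$. Choose $m$ distinct
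unused indices $j$ such that the $E_j$ have these heads, and put
$N_j=\ell+4-\deg E_j>0$. The polynomial $y-\sum s^{N_j}E_j$ has degree at most
$\ell+4-r=\ell-16\gamma m$, while $\sum E_j\in G_{2\gamma L}$. So subtracting
$\sum(s^{N_j}-1)E_j$ either moves $y$ into $G_{2\gamma L}$ or lowers its degree by
at least $16\gamma m$. After at most $2\gamma L/16\gamma m=L/8m$ steps the claim
is proven.

Given any $y\in R^+$, apply the claim for $L=2^lL_0,\,2^{l-1}L_0,\ldots,L_0$ in
turn, starting with a large $l$. The intervals $[L,2L)$ are disjoint, so
$y\in\cA+G_C$ with $C=2\gamma L_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bog}]
This is a well known form of Bogolyubov's lemma \cite{Bo}, and we recall the
argument. Let $f_j$ be the indicator function of $A_j$. Take convolutions and
Fourier transforms with respect to the uniform probability measure on $G$. The
function $F=f_0*f_1*f_2$ is supported on $A_0+A_1+A_2$ and has mean at least
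$\alpha^3$. Choose $c$ with $F(c)\ge\alpha^3$. By Parseval's identity, at most
$16/\alpha^6$ characters $\xi$ satisfy $|\hat f_0(\xi)|\ge\alpha^3/4$. Their common
kernel $G'$ has index at most $m^{16/\alpha^6}$. For $y\in G'$, Fourier inversion
and the Cauchy-Schwarz inequality give
$$
|F(c+y)-F(c)|\le2\cdot\frac{\alpha^3}4\sum_\xi|\hat f_1(\xi)|\,|\hat f_2(\xi)|
\le\frac{\alpha^3}2 .
$$
Hence $F$ is positive on $c+G'$.
\end{proof}

\end{document}
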